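\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\cl}{\mathcal{L}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\tn}{|\!|\!|}
\newcommand{\ym}[1]{\langle #1\rangle}
\DeclareMathOperator*{\Av}{Av}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[A driven lattice gas in the maximal current phase]{Hydrodynamics and hydrostatics of a driven lattice gas with open boundaries: the whole maximal current phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the asymmetric simple exclusion process between two reservoirs, in a cylinder of length $2N$ and dimension $d\ge3$. Benois, Esposito, Marra and Mourragui derived the viscous Burgers equation for finite times, when the initial and reservoir densities are within $O(1/N)$ of $1/2$. We prove that this limit holds uniformly in time and throughout the maximal current phase, where the boundary data of the equation become infinite. We also prove that every initial state relaxes to the stationary solution on the diffusive scale, which gives the hydrostatic limit and Fick's law. Inside the maximal current phase we obtain a universal tangent profile, a boundary layer decaying as the inverse of the distance, and the exact correction of order $N^{-2}$ to the current.
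\end{abstract}
\maketitle

\section{Introduction}

When a lattice gas in an external field is placed between two particle reservoirs, the reservoirs compete to fix the density in the bulk. If the upstream one is dense enough and the downstream one dilute enough, neither prevails, and the system selects the density which carries the largest current. Krug \cite{K} predicted that in this maximal current phase the density approaches its bulk value as a power of the distance $r$ from the boundary. For the asymmetric simple exclusion process (ASEP) in one dimension, the exact solution \cite{DEHP} gives $r^{-1/2}$. Above two dimensions the mean field decay $r^{-1}$ is expected \cite{K}, \cite{JO}.

We consider the ASEP with drift $\delta$, $\delta_1>0$, in a cylinder $|x_1|\le N$ of dimension $d\ge3$, with a reservoir on each face. Benois, Esposito, Marra and Mourragui \cite{BEMM} treated reservoirs of density $1/2+b/N$ and initial product measures of density $1/2+m_0/N$. They proved that the state at time $N^2t$, for fixed $t$, is close in relative entropy to the product measure of density $1/2+m(t,\cdot)/N$, where
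\begin{equation}\label{burgers}
\partial_tm=\delta\cdot\nabla m^2+\sum_{i,j=1}^dD_{ij}\partial_i\partial_jm,\qquad m(0,\cdot)=m_0,\qquad m\big|_\Gamma=b,
\end{equation}
and $D$ is the diffusion matrix of the model. They left the stationary problem open.

We prove that the convergence is uniform in $t\in[0,\infty)$, and that any initial state, in particular the stationary one, is described for large $t$ by the stationary solution of \eqref{burgers}. The reservoir densities need not be close to $1/2$. The left one may lie anywhere above $1/2$ and the right one anywhere below it, and this produces the boundary values $b=+\infty$ and $b=-\infty$. For fixed densities $\rho_->1/2>\rho_+$, the stationary density and current are
\[
\frac12-\frac{\pi D_{11}}{2\delta_1N}\tan\frac{\pi x_1}{2N}+o\Big(\frac1r\Big)
\qquad\text{and}\qquad
\frac{\delta_1}4+\frac{\pi^2D_{11}^2}{4\delta_1N^2}+o\Big(\frac1{N^2}\Big),
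\]
with $r=N-|x_1|$. The first formula proves the predicted power law, with amplitude $D_{11}/\delta_1$.

Hydrostatic limits for reversible bulk dynamics go back to \cite{ELS} and \cite{KLO}. In \cite{FLM} they are deduced from the long time behavior of the hydrodynamic equation, as they are here. For asymmetric attractive systems, Bahadoran \cite{Ba} obtained the hydrodynamic and hydrostatic limits on the Euler scale in any dimension. In the maximal current phase this gives the leading term $1/2$. Without boundaries, the viscous corrections in $d\ge3$ were derived in \cite{EMY}, \cite{LOY}, \cite{LSV}; see \cite{QY} for the Navier--Stokes equations and \cite{JLT} for weak asymmetry. We know of no earlier determination of the term of order $1/N$ in the stationary state of the open ASEP in $d\ge3$.

The relative entropy method of \cite{BEMM} cannot be applied directly. A reservoir far from $1/2$ produces entropy at a rate of order one per unit area, while the profile we look for produces it at rate $N^{-3}$. We therefore use the entropy of the marginal on a slab which stays away from such a reservoir. Local entropies were used for reversible dynamics by Fritz \cite{F}. Here the asymmetry creates an entropy flux through the ends of the slab, and the main point of the paper is that this flux is a cubic term with a favorable sign, plus the power $3/4$ of the Dirichlet form. An induction on scales then bounds the entropy production beyond distance $\ell$ from the reservoirs by $C\ell^{-3}$, whatever their densities and whatever the initial state.

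Given this bound, we replace the current by means of the fluctuation-dissipation theorem of \cite{EMY}, \cite{LY}, using a variant of the multiscale analysis of \cite{EMY}. We identify the limit by a Kru\v{z}kov inequality for Young measures, in the spirit of \cite{DP}, \cite{R}, \cite{Ba}. The theorem of \cite{BEMM} is not used.

Section 2 contains the statements. The entropy bounds are proved in Section 3, using estimates on the boundary flux which are postponed to Section 4. Section 5 deals with the bulk terms, Section 6 completes the proofs, and Section 7 discusses the scope of the results.

\section{Notations and results}

Let $\La_N=\{-N,\dots,N\}\times(\Z/2N\Z)^{d-1}$, $d\ge3$, and $\La=[-1,1]\times(\R/2\Z)^{d-1}$. (In \cite{BEMM}, $N=\ve^{-1}$ and the torus has side $2N+1$; the parity plays no role.) The left and right faces of $\La_N$ are $\Gamma_N^\mp=\{x_1=\mp N\}$, and $\Gamma$ is the boundary of $\La$. For $\eta\in\{0,1\}^{\La_N}$ we put $\s_x=2\eta_x-1$. We write $\eta^{x,y}$ for $\eta$ with the values at $x,y$ exchanged, and $\tau_x$ for the translations.

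A particle at $x$ jumps to an empty site $x\pm e_i\in\La_N$ at rate $1\pm\delta_i/2$, where $|\delta_i|\le2$ and $\delta_1>0$. The current through the bond $\{x,x+e_i\}$ is
\[
W_{x,i}=\tfrac12(\s_x-\s_{x+e_i})+\tfrac14\delta_i(1-\s_x\s_{x+e_i}).
\]
Each site $y$ of a face carries a reservoir density $\rho_y\in[0,1]$, and $\eta_y$ flips at rate
\[
\begin{cases}
(\delta_1+c_-)\rho_y(1-\eta_y)+c_-(1-\rho_y)\eta_y,& y\in\Gamma_N^-,\\
(\delta_1+c_+)(1-\rho_y)\eta_y+c_+\rho_y(1-\eta_y),& y\in\Gamma_N^+.
\end{cases}
\]
The numbers $c_\pm\ge0$ are arbitrary and may depend on $N$. The model of \cite{BEMM} has $c_\pm=0$, and any constant birth and death rates can be written in this form. We assume throughout that each face is of one of two types.
\begin{itemize}
\item On a \emph{finite} face, $\rho_y=1/2+b(y/N)/N$ with $b$ smooth.
\item On an \emph{infinite} face, $N(\rho_y-1/2)$ tends uniformly to $b=+\infty$ if it is the left face, and to $b=-\infty$ if it is the right face.
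\end{itemize}
We call $\cl_N$ the generator, $\mu_t$ the law at time $N^2t$, and $\mu^{\rm st}$ the stationary measure. The chain is irreducible for large $N$. We write $\nu_\rho$ for the product measure with density profile $\rho$, and $\nu=\nu_{1/2}$.

Three standard properties will be used. The basic coupling shows that $\mu_t$ is stochastically increasing in $\mu_0$ and in the $\rho_y$. If all the $\rho_y$ equal a constant $\rho$, then $\nu_\rho$ is stationary. Finally, the map $\eta_x\mapsto1-\eta_{-x}$ preserves the bulk dynamics and exchanges the roles of the faces. The words ``by symmetry'' refer to this map.

We now recall the definition of $D$. Expand a local function on $\{0,1\}^{\Z^d}$ as $f=\sum_A\hat f(A)\prod_{x\in A}\s_x$. Let $\cg$ be the space of those $f$ with $\hat f(\emptyset)=\sum_x\hat f(\{x\})=0$. For a translation invariant function $F$ of finite sets $A$ with $|A|\ge2$, let
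\[
\ce(F)=\sum_{i=1}^d\sum_A\big(F(A^{0,e_i})-F(A)\big)^2,
\]
where $A^{0,e_i}$ is the image of $A$ under the transposition of $0$ and $e_i$. For $f\in\cg$ put
\[
\tn f\tn=\Big|\sum_xx\hat f(\{x\})\Big|+\sup_F\sum_{|A|\ge2}\hat f(A)F(A).
\]
The supremum runs over the $F$ with $\ce(F)\le1$ which vanish outside finitely many translation classes. Up to constants, this is the usual seminorm of the space of fluctuations at density $1/2$. Let $\cl_0$ be the generator of the ASEP on $\Z^d$. The fluctuation-dissipation theorem (\cite[Theorem 5.9]{EMY}, \cite{LY}; see \cite[Section 2]{Lo} for this formulation) states that there is a positive definite matrix $D$ such that
\begin{equation}\label{FD}
\inf_{g\in\cg}\ \tn W_{0,i}-\tfrac14\delta_i+\textstyle\sum_jD_{ij}(\eta_{e_j}-\eta_0)-\cl_0g\tn=0,\qquad1\le i\le d.
\end{equation}
We set $\kappa=D_{11}/\delta_1$.

Fix a smooth function $m_0$ on $\La$, not necessarily equal to $b$ on $\Gamma$. Let $m^L$ be the bounded classical solution of \eqref{burgers} with the boundary values $\pm\infty$ replaced by $\pm L$, and let $\bar m^L$ be the corresponding stationary solution. We show in Section 6 that the limits
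\[
m=\lim_{L\to\infty}m^L,\qquad\bar m=\lim_{L\to\infty}\bar m^L
\]
exist and solve the equation with boundary values $b$.

For small $\theta>0$, let $\La^\theta$ be the set of points of $\La$ at distance at least $\theta$ from the infinite faces. Thus $\La^\theta=\La$ when both faces are finite. We denote by $s_\theta(\mu|f)$ the relative entropy of $\mu$ with respect to $\nu_{1/2+f/N}$, both restricted to the sites with $x/N\in\La^\theta$, divided by $N^d$. The main result is the following.

\begin{thm}\label{th1}
Fix $\theta>0$.

{\rm(i)} If $\mu_0=\nu_{1/2+m_0/N}$, then
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\ N^2s_\theta\big(\mu_t\,|\,m(t,\cdot)\big)=0.
\]

{\rm(ii)} There are $C,c>0$ such that for all $T\ge2$, with the supremum over all initial laws,
\[
\limsup_{N\to\infty}\ \sup_{\mu_0}\ \sup_{t\ge T}\ N^2s_\theta(\mu_t|\bar m)\le Ce^{-cT}.
\]
\end{thm}

Theorem 2.1 of \cite{BEMM} is (i) for a fixed $t$, two finite faces, $c_\pm=0$ and $m_0|_\Gamma=b$. By the entropy inequality, (i) implies that $N^{1-d}\sum_xG(x/N)(\eta_x-1/2)$ converges in probability to $\int Gm(t,\cdot)$, uniformly in $t$, for continuous $G$ supported in $\La^\theta$.

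\begin{thm}\label{th2}
For every $\theta>0$, $N^2s_\theta(\mu^{\rm st}|\bar m)\to0$. For smooth $G$ vanishing near $\Gamma$,
\[
N^{2-d}\sum_xG(x/N)\Big(\mu^{\rm st}(W_{x,i})-\frac{\delta_i}4\Big)\longrightarrow-\int_\La G\Big(\delta_i\bar m^2+\sum_jD_{ij}\partial_j\bar m\Big).
\]
\end{thm}

Let $J_N$ be the average of $\mu^{\rm st}(W_{x,1})$ over a layer $\{x_1=s\}$. It does not depend on $s$.

\begin{thm}\label{th3}
If both faces are infinite, then
\[
\bar m(u)=-\frac{\pi\kappa}2\tan\frac{\pi u_1}2,\qquad
\lim_{N\to\infty}N^2\Big(J_N-\frac{\delta_1}4\Big)=\frac{\pi^2D_{11}^2}{4\delta_1}.
\]
If the reservoir densities are fixed constants $\rho_->1/2>\rho_+$, then, with $r(x)=N-|x_1|$,
\[
\lim_{R\to\infty}\limsup_{N\to\infty}\ \sup_{x:\,r(x)\ge R}\ r(x)\Big|\mu^{\rm st}(\eta_x)-\frac12-\frac{\bar m(x/N)}N\Big|=0.
\]
\end{thm}

\section{Bounds on the entropy}

We write $\Av$ for averages and $\s_B=\Av_{x\in B}\s_x$. The constants $C,c$ do not depend on $N$, $t$, $c_\pm$, the initial law or the densities on the infinite faces. The \emph{product case} is the one of Theorem \ref{th1}(i). We fix $M$ larger than $|m_0|$ and than $|b|$ on the finite faces.

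For a finite measure $\mu$ on the configurations of a set containing $x$ and $y$, let
\[
h_{x,y}(\mu)^2=\sum_\eta\Big(\sqrt{\mu(\eta^{x,y})}-\sqrt{\mu(\eta)}\Big)^2 .
\]
In the following properties, $\zeta$ is any family of spins not containing $\s_x$ or $\s_y$.
\begin{itemize}
\item[(H1)] $h_{x,y}$ is at most twice the sum of $h$ over the bonds of a path from $x$ to $y$. This is the triangle inequality, applied to a product of adjacent transpositions.
\item[(H2)] $h_{x,y}^2$ is convex and homogeneous in $\mu$, so it does not increase on taking marginals. The conditional laws $\mu^\zeta$ satisfy $\E\,h_{x,y}(\mu^\zeta)^2=h_{x,y}(\mu)^2$.
\item[(H3)] By the Schwarz inequality, $|\mu(f(\eta^{x,y})-f)|\le h_{x,y}(\|f\|_2+\|f(\eta^{x,y})\|_2)$. Taking $f=\s_xg(\zeta)$ gives $\|\E[\s_x-\s_y|\zeta]\|_2\le2h_{x,y}$.
\end{itemize}

A \emph{slab} $A$ is a union of consecutive layers of $\La_N$. An end layer of $A$ which is not a face is a \emph{cut}. Let $\mu_A$ be the marginal of $\mu_t$ on $A$. For $y\in A$ on a face, put $h_y=\|\E[\eta_y|\eta_{A\setminus y}]-\rho_y\|_2$. The Dirichlet form per unit area is
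\[
\cd(A)=(2N)^{1-d}\Big[\sum_{\text{bonds }\{x,y\}\subset A}h_{x,y}(\mu_A)^2+\delta_1\sum_{y\in A\cap\Gamma_N^\pm}h_y^2\Big].
\]
It increases with $A$.

Suppose that $A$ contains a given face. For $x\in A$ let $y$ be its projection on that face, and let $q_x$ be $h_y$ plus the sum of $h$ over the bonds between $y$ and $x$. By (H1), (H3) and Hardy's inequality, for spins $\zeta$ in $A\setminus\{x,y\}$,
\begin{equation}\label{hardy}
\|\E[\s_x|\zeta]-(2\rho_y-1)\|_2\le4q_x,\qquad N^{1-d}\sum_{x\in A}\frac{q_x^2}{(1+|x-y|)^2}\le C\cd(A).
\end{equation}

Let $H(A)=(2N)^{1-d}H(\mu_A|\nu)$ and $\lambda(\beta)=\log\frac{1+\beta}{1-\beta}$. If the left end of $A$ is a cut, we define the entropy flux through it by
\[
\cf^-(A)=\Av_x\E\big[W_{x-e_1,1}\lambda(\beta_x)-\tfrac12\delta_1\beta_x\big],\qquad\beta_x=\E[\s_x|\eta_{A\setminus x}],
\]
where $x$ runs over the cut. The flux $\cf^+(A)$ at a right cut is defined by symmetry. At an end which is a face we put
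\begin{equation}\label{face}
\cf^\mp(A)=\pm\Av_{y\in\Gamma^\mp_N}\Big[\lambda_y\big(J_y-\tfrac14\delta_1\big)+\delta_1\big(\tfrac14\lambda_y-\rho_y+\tfrac12\big)\Big].
\end{equation}
Here $\lambda_y=\lambda(2\rho_y-1)$, and $J_y$ is the mean net current, from left to right, between $y$ and its reservoir. The last term in the bracket is $O(|\rho_y-1/2|^3)$ near $\rho_y=1/2$.

\begin{lem}\label{balance}
For $t>0$, \ $N^{-2}\frac d{dt}H(A)+\cd(A)\le\cf^-(A)+\cf^+(A)$.
\end{lem}

\begin{proof}
We have $N^{-2}\frac d{dt}H(\mu_A|\nu)=\E[\cl_N\log\mu_A]$. By the inequality
\[
a\log(a'/a)\le a'-a-(\sqrt{a'}-\sqrt a)^2,
\]
a bond $\{x,x+e_i\}\subset A$ contributes at most $\delta_i\E(\eta_{x+e_i}-\eta_x)-h_{x,x+e_i}^2$. The first terms telescope. They leave $-\delta_1\E(\eta_x-1/2)$ at each site of the left end, and the opposite expression at the right end. A bond entering a left cut at $x$ contributes exactly $\E[W_{x-e_1,1}\lambda(\beta_x)]$.

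At $y\in\Gamma_N^-$, let $p=\E[\eta_y|\eta_{A\setminus y}]$ and $\rho=\rho_y$. The reservoir contributes
\[
\lambda_yJ_y+\E\Big[\big(\delta_1\rho(1-p)+c_-(\rho-p)\big)\log\frac{p(1-\rho)}{\rho(1-p)}\Big].
\]
The part proportional to $c_-$ is nonpositive. Since $|\sqrt{p(1-\rho)}-\sqrt{\rho(1-p)}|\ge|p-\rho|$, the other part of the expectation is at most $\delta_1\E(p-\rho)-\delta_1h_y^2$. Adding the telescoped term gives \eqref{face}. The right end follows by symmetry.
\end{proof}

The next two lemmas are proved in Section 4. For $k$ a power of two and $j\ge0$, consider the cubes
\[
B^j_k(x)=x+(-2k,-k]\times[jk,(j+1)k)\times[0,k)^{d-2},\qquad B_k(x)=B_k^0(x).
\]
For fixed $x$ they are pairwise disjoint. Sums over scales always run over powers of two. Given $n\ge2$ and a probability $\mu$ on the configurations of a set $S$, let
\[
\ve_k^2=k^{2-d}\sum h_{z,z'}(\mu)^2,\qquad\bar\ve_K=\sum_{k\le K}\ve_k,
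\]
where the first sum is over the bonds of $S$ within sup-distance $4nk$ of $x$.

\begin{lem}\label{multi}
Suppose that $S\supset x+(-2K,-1]\times[0,nK)^{d-1}$, and let $|\beta|\le1$. Put
\[
\Pi_k=\prod_{j=0}^{n-1}\big(\s_{B^j_k(x)}-\beta\big),\qquad a_K=\|\s_{B_K(x)}-\beta\|_2 .
\]
Then for $k\le K$, with $C$ depending only on $n$ and $d$,
\[
|\mu(\Pi_k-\Pi_K)|\le C\Big(\sum_{k\le l\le K}l^{-d/2}\ve_l+a_K\bar\ve_K+\bar\ve_K^{\,2}\Big),\qquad
|\mu(\Pi_K)|\le C\big(a_K^2+K^{-d}+\bar\ve_K^{\,2}\big).
\]
\end{lem}

The estimate on the flux involves the concave increasing function
\[
R_\ell(X)=(X/\ell)^{3/4}+\ell^{-1/10}X+\ell^{-3}.
\]

\begin{lem}\label{flux}
The flux through a cut is at most $C$. Moreover, let $\ell$ be large and let $I$ be a set of $\ell$ consecutive layers. For $s\in I$, let $A_s$ be a slab of at least $\ell$ layers with left end $s$. Let $A^*$ be a slab containing all the $A_s$ and the $\ell$ layers to the left of $I$. Then
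\[
\Av_{s\in I}\Big[\cf^-(A_s)+\frac{\delta_1}4\Av_{x\in\text{\rm layer }s}\E|\beta_x|^3\Big]\le CR_\ell\big(\cd(A^*)\big)+CU,
\]
where
\[
U=\max_{\ell^{1/3}\le k\le\ell^{3/4}}\ \Av_{x\in I}\ \E\big(-\s_{B_k(x)}-k^{-10/7}\big)_+^3 .
\]
\end{lem}

Only downward deviations of the density enter $U$. We first apply the lemma to a process for which attractiveness rules them out.

\begin{prop}\label{moments}
There are $\ell_0$ and $\theta_0>0$ with the following property. For $\ell_0\le\ell\le\theta_0N$ there are numbers $z_s\ge0$, whose average over any $\ell$ consecutive values of $s$ is at most $C\ell^{-3}$, such that
\[
\E\big(|\s_B|-k^{-10/7}\big)_+^3\le\Av_{x\in B}z_{x_1}
\]
for every cube $B$ of side $k\in[\ell^{1/3},\ell]$ at distance at least $\ell$ from the faces. This holds for every initial law if $t\ge\ell/N$, and for all $t\ge0$ in the product case.
\end{prop}

\begin{proof}
The \emph{top process} starts from the full configuration and has densities $1$ on the left and $\rho=1/2+M/N$ on the right. Its law dominates $\nu_\rho$, decreases stochastically in time, and dominates $\mu_t$ at time $t$. In the product case its law at time $t+1$ also dominates $\mu_t$. The \emph{bottom process} is its image under the symmetry. It therefore suffices to bound $\E(\s_B-k^{-10/7})^3_+$ for the top process, averaged over some times before $\ell/N$.

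Number the layers by their distance $s$ from the left face. Let $A_s$ be the slab from layer $s$ to the right face, and let $Z_s=\E|\beta_x|^3$ for $x$ in its cut. By translation invariance $Z_s$ does not depend on $x$. Domination of $\nu_\rho$ gives $J_y\ge\delta_1\rho(1-\rho)$ on the right face, so $\cf^+(A_s)\le CN^{-3}$. With Hoeffding's inequality it also gives $U\le C\ell^{-3}$.

Let $X(\ell)$ be the supremum of the time averages of $\cd(A_\ell)+\Av_{s\in I}Z_s$. It is taken over time intervals of length $\ell/N$ in $[\ell/N,\infty)$, and over sets $I$ of $\ell$ consecutive layers in $[\ell,2N-\ell]$. Since $H\le CN$ and $\cf^-\le C$, Lemma \ref{balance} gives $X(\ell)\le C$.

We bound $H(A_s)$, $s\ge\ell$, by the chain rule. Each site contributes at most the second moment of the conditional mean of its spin given the earlier ones. Reveal first the last $2\ell$ layers from left to right, using \eqref{hardy}. Then reveal the others from right to left, using Jensen's inequality. This gives
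\[
H(A_s)\le C\ell^2\cd(A_\ell)+C\ell N^{-2}+\sum_{\ell\le s'\le2N-2\ell}Z_{s'}^{2/3}.
\]

Take a time interval admissible for $X(4\ell)$. Integrate Lemma \ref{balance} up to its end, from an initial time which we average over the preceding interval of length $\ell/N$. Average also over $\ell$ consecutive values of $s$ in $[3\ell,2N-4\ell]$, and apply Lemma \ref{flux} with $A^*=A_\ell$. As $\cd(A_{4\ell})\le\cd(A_s)$ for $s\le4\ell$, we obtain
\[
X(4\ell)\le C\Big[R_\ell(X(\ell))+\frac{X(\ell)^{2/3}}\ell+\frac\ell NX(\ell)\Big].
\]
For $Y(\ell)=\ell^3X(\ell)$ this implies
\begin{equation}\label{recursion}
Y(4\ell)\le C\big(1+Y(\ell)^{3/4}\big)+C\big(\ell^{-1/10}+\ell/N\big)Y(\ell)\le\tfrac12Y(\ell)+C',
\end{equation}
provided $\ell$ is large and $\ell/N$ is small. Starting from a fixed large $\ell$, we conclude that $X(\ell)\le C\ell^{-3}$ along the powers of four up to $\theta_0N$.

For general $\ell$, choose a power of four $\ell'\in(\ell/8,\ell/2]$. Reveal the sites of $B$ from right to left. Then $\s_B$ is an average of bounded martingale differences plus an average of conditional means. By Azuma's inequality the first exceeds $k^{-10/7}$ with probability at most $\exp(-ck^{1/7})$. The third absolute moment of the second is at most the average of $Z_s$ over the layers of $B$. We take for $z_s$ a multiple of $\ell^{-3}$ plus the time average of $CZ_s$ over $[\ell'/N,2\ell'/N]$, and add the analogous term for the bottom process.
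\end{proof}

We return to the original process. Let $\La_N(s)$ be $\La_N$ without the $s$ layers nearest to each infinite face, and let $\cd_\ell=\cd(\La_N(\ell))$. Take $\gamma\in C^1(\La)$ equal to $b$ on the finite faces, and define
\[
H_\ell=\Av_{7\ell\le s<8\ell}(2N)^{1-d}H\big(\mu_{\La_N(s)}\,|\,\nu_{1/2+\gamma/N}\big).
\]

\begin{prop}\label{dirichlet}
With suitable $\ell_0,\theta_0$, let $\ell\in[\ell_0,\theta_0N]$ be a power of two. Let $t\ge\ell/N$, or $t>0$ in the product case. Then
\begin{equation}\label{dH}
N^{-2}\frac{d}{dt}H_\ell+\cd_{8\ell}\le C_\gamma R_\ell(\cd_\ell),
\end{equation}
and the average of $\cd_\ell$ over $[t,t+\ell/N]$ is at most $C\ell^{-3}$.
\end{prop}

\begin{proof}
We first bound the mean currents. By (H3), $\E\s_x\s_{x+e_i}=\E\Pi_1+O(\ve_1)$, with $n=2$ and $\beta=0$. We apply Lemma \ref{multi} to the marginal on $\La_N(\ell)$, with $\ell_0\le K\le\ell$. When $x_1<0$ we reflect the cubes so that they point to the right. Proposition \ref{moments} at scale $K$ gives $a_K\le C/K$. On average over at least $\ell$ consecutive layers, $\ve_k^2\le Ck^2\cd_\ell/\ell$. Since $\sum_kk^{1-d/2}<\infty$, any such average in $\La_N(6\ell)$ satisfies
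\[
\Av_x\big|\E W_{x,i}-\tfrac14\delta_i\big|\le C\big[(\cd_\ell/\ell)^{1/2}+K^{-2}+K^2\cd_\ell/\ell\big].
\]
Optimizing $K$, we may replace the right side by $C[(\cd_\ell/\ell)^{1/2}+\ell^{-2}]$. This is trivial if the optimal $K$ is below $\ell_0$. By Young's inequality, the result is at most $C\ell R_\ell(\cd_\ell)$.

Changing the reference measure from $\nu$ to $\nu_{1/2+\gamma/N}$ subtracts $\sum_x\lambda_x\E\eta_x$ from the entropy, up to a constant, where $\lambda_x=\lambda(2\gamma(x/N)/N)$. Differentiate this sum and sum by parts, writing the continuity equation with the currents $W_{x,i}-\delta_i/4$. The terms on a finite face cancel the first term of \eqref{face}. The other currents have coefficients $O(N^{-2})$ in the bulk and $O(N^{-1})$ at the cuts. After averaging over $s$, they contribute at most $C_\gamma R_\ell(\cd_\ell)$. At each cut we use Lemma \ref{flux} or its symmetric version, with $A^*=\La_N(\ell)$. Here $U\le C\ell^{-3}$ by Proposition \ref{moments}. This proves \eqref{dH}.

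Next let $k\le\ell$, and apply the chain rule from right to left. If $x$ is within distance $3k$ of the left face, use \eqref{hardy}. Otherwise the earlier spins $\zeta$ lie outside all the cubes $B_l(x)$. Then (H3) and Lemma \ref{cubes}(i) below give $\|\E[\s_x-\s_{B_k(x)}|\zeta]\|_2\le C\bar\ve_k$. Hence
\begin{equation}\label{HD}
H_\ell\le Ck^2\cd_\ell+C_\gamma kN^{-2}+CN^{1-d}{\sum_x}'\,\E\big(\s_{B_k(x)}-2\gamma(x/N)/N\big)^2,
\end{equation}
where the sum is over the $x\in\La_N(7\ell)$ at distance at least $3k$ from the left face.

Fix one $\gamma$. With $k=\ell$, Proposition \ref{moments} gives $H_\ell\le C\ell^2\cd_\ell+CN\ell^{-2}$. Let $X(\ell)$ be the supremum of the time averages in the statement. Integrating \eqref{dH} as in the previous proof, we get
\[
X(8\ell)\le C\big[R_\ell(X(\ell))+(\ell/N)X(\ell)\big].
\]
In the product case, for intervals starting before $\ell/N$, we integrate from time $0$ and use $H_\ell(0)\le C/N$. Also $X(\ell)\le C$, because the currents are bounded and the fluxes through cuts are bounded above. We conclude as in \eqref{recursion}.
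\end{proof}

\section{Estimates on boundary terms}

\begin{lem}\label{cubes}
Let $B$ and $B'$ be disjoint cubes, the first of side $k$ and the second of side $k$ or $2k$. Suppose that they lie in a box of $S$ with sides at most $Ck$. Let $\ve^2$ be $k^{2-d}$ times the sum of $h^2$ over the bonds of the box.

{\rm(i)} For spins $\zeta$ outside $B\cup B'$, $\|\E[\s_B-\s_{B'}|\zeta]\|_2\le C\ve$.

{\rm(ii)} $\s_B-\s_{B'}=P+Q$, where $\mu(|P|>\alpha)\le Ce^{-ck^d\alpha^2}$ for all $\alpha>0$, and $\|Q\|_2\le C\ve$.
\end{lem}

\begin{proof}
After splitting $B'$ we may assume that $B'=B+v$. Join each $z\in B$ to $z+v$ by a translate of one path of length at most $Ck$. Each bond is used at most $Ck$ times, so (H1) gives $\Av_zh_{z,z+v}^2\le C\ve^2$. Now (i) follows from (H3). For (ii), reveal the pairs $(\s_z,\s_{z+v})$ one at a time. Let $Q$ be the average of the conditional means of $\s_z-\s_{z+v}$ given the earlier pairs. It is bounded by (H3), and Azuma's inequality applies to $P$.
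\end{proof}

\begin{proof}[Proof of Lemma \ref{multi}]
By Lemma \ref{cubes}(ii), summed over scales, each factor of $\Pi_l$ has $L^2$ norm at most $a_K+C(l^{-d/2}+\bar\ve_K)$. The factors are bounded, so the second estimate follows.

We pass from $\Pi_l$ to $\Pi_{2l}$ by changing one factor at a time. The other factors depend on spins outside the two cubes involved. Lemma \ref{cubes}(i) therefore gives
\[
|\mu(\Pi_l-\Pi_{2l})|\le C\ve_l\big(a_K+l^{-d/2}+\bar\ve_K\big),
\]
and we sum over $l$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flux}]
Fix $x$ in the left cut of $A=A_s$, and put $y=x-e_1$, $\zeta=\eta_{A\setminus x}$ and $\beta=\beta_x$. Let $\mu^\zeta$ be the conditional law of the spins in $S=(A^*\setminus A)\cup\{x\}$. Define
\[
w=\mu^\zeta(W_{y,1}),\qquad\Delta=w-\tfrac14\delta_1(1-\beta^2).
\]

\emph{Step 1.} We claim that
\begin{equation}\label{cubic}
w\lambda(\beta)-\tfrac12\delta_1\beta\le-\tfrac14\delta_1|\beta|^3+C\beta_-^3+C|\Delta|^{3/2}.
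\end{equation}
In particular the flux is bounded above.

The exclusion rule gives $-(1+\beta)\le w\le1-\beta$. Hence, for $\beta_0$ close enough to $1$, the left side is at most $-\delta_1/4$ when $\beta>\beta_0$, and at most $C$ when $\beta<-\beta_0$. For $|\beta|\le\beta_0$, write it as $\delta_1\phi(\beta)+\lambda(\beta)\Delta$, where
\[
\phi(\beta)=\tfrac14(1-\beta^2)\lambda(\beta)-\tfrac12\beta,\qquad\phi'(\beta)=-\tfrac12\beta\lambda(\beta)\le-\beta^2 .
\]
Thus $\phi(\beta)\le-\beta^3/3$ for $\beta\ge0$, and $|\phi(\beta)|\le C|\beta|^3$. Finally
\[
|\lambda(\beta)\Delta|\le C|\beta||\Delta|\le\tfrac1{12}\delta_1|\beta|^3+C|\Delta|^{3/2},
\]
which proves \eqref{cubic}.

\emph{Step 2.} Let $K_1$ and $K_2$ be the smallest powers of two above $\ell^{7/20}$ and $\ell^{7/10}$. We apply Lemma \ref{multi} to $\mu^\zeta$, with $n=2$ and $K\in\{K_1,K_2\}$. The quantities $\ve_k$ and $a_K$ are now functions of $\zeta$.

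By (H3), $|\mu^\zeta(\s_y)-\beta|\le C\ve_1$. Exchanging $x$ with $y+e_2$ gives
\[
\mu^\zeta\big((\s_x-\beta)(\s_y-\beta)\big)=\mu^\zeta(\Pi_1)+O(\ve_1).
\]
Therefore
\[
|\Delta|\le C\big(\ve_*+a_K^2+K^{-d}+\bar\ve_K^{\,2}\big),\qquad\ve_*=\sum_{k\le K_2}k^{-d/2}\ve_k .
\]
Since $\Delta$ is bounded, the last two terms of \eqref{cubic} are at most $C(\ve_*^{3/2}+Y^3)$, where
\[
Y=\beta_-+\min\Big\{1,\ \min_{K=K_1,K_2}\big(a_K+K^{-d/2}+\bar\ve_K\big)\Big\}.
\]
Write $\bar\E$ for the expectation averaged over $x\in I$. By (H2), $\bar\E\ve_k^2\le Ck^2\cd(A^*)/\ell$. As $d\ge3$, it follows that $\bar\E\ve_*^{3/2}\le C(\cd(A^*)/\ell)^{3/4}$.

\emph{Step 3.} It remains to bound $\bar\E Y^3$. Let $B=B_K(x)$. By (H3) and Lemma \ref{cubes}(i), $|\mu^\zeta(\s_B)-\beta|\le C\bar\ve_K$. The cube $B'=B+2Ke_1$ lies in $A\setminus x$, so $\s_{B'}$ is a function of $\zeta$. Consequently
\[
\beta_-\le\mu^\zeta\big((\s_B)_-\big)+C\bar\ve_K,\qquad a_K\le\mu^\zeta\big((\s_B-\s_{B'})^2\big)^{1/2}+C\bar\ve_K .
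\]
Decompose $\s_B-\s_{B'}=P+Q$ by Lemma \ref{cubes}(ii), applied to $\mu_{A^*}$. For $K=K_i$ put
\[
\begin{split}
P_i&=\mu^\zeta\big((-\s_B-K^{-10/7})_+\big)+\mu^\zeta\big((|P|-K^{-10/7})_+^2\big)^{1/2},\\
Q_i&=\bar\ve_K+\mu^\zeta(Q^2)^{1/2}.
\end{split}
\]
Then $\bar\E P_i^3\le C(U+\ell^{-3})$ and $\bar\E Q_i^2\le CK_i^2\cd(A^*)/\ell$. Moreover
\[
Y\le C\max\{\ell^{-1/2},P_1,Q_1\},\qquad Y\le C\max\{\ell^{-1},P_2,Q_2\},\qquad Y\le2 .
\]
Considering which terms attain the two maxima, we find
\[
Y^3\le C\big(\ell^{-3}+P_1^3+P_2^3+Q_1^2+\ell^{-1/2}Q_2^2\big).
\]
Since $K_1^2+\ell^{-1/2}K_2^2\le C\ell^{9/10}$, the lemma follows.
\end{proof}

\section{Estimates on bulk terms}

From now on $K$ is the smallest power of two above $N^{3/4}$, and
\[
m_N(u)=\tfrac12N\s_{B_K(\lfloor Nu\rfloor)}.
\]
Let $\mathcal Q=(0,\infty)\times(\La\setminus\Gamma)$, with $t=0$ included in the product case. In this section all sums and integrals are restricted to a compact subset of $\mathcal Q$, on which the constants may depend. The $h_{x,y}$ refer to the marginal of $\mu_t$ on a neighborhood of its spatial projection.

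We need three consequences of Section 3. First, Propositions \ref{moments} and \ref{dirichlet}, with $\ell$ of order $N$, give
\begin{equation}\label{in1}
\int dt\,N^{-d}\sum_{\text{bonds}}h_{x,y}^2\le CN^{-4},\qquad\iint\E|m_N|^3\le C .
\end{equation}
Second, for a local function $f$ with $\nu(f)=0$,
\begin{equation}\label{in2}
\Psi_f=N^{-d}\sum_xG(t,x/N)\tau_xf\quad\text{satisfies}\quad\|\Psi_f\|_3\le C_f\|G\|_\infty/N .
\end{equation}
To see this, couple $\eta$ and a configuration $\eta'$ of law $\nu$ so that both lie between the bottom and top processes. We have $\|\Psi_f(\eta')\|_3\le C_f\|G\|_\infty N^{-d/2}$. The density of sites where $\eta\ne\eta'$ is $O(1/N)$ in $L^3$, by Proposition \ref{moments} applied to these two processes on cubes of side of order $N$.

Third, the proof of Lemma \ref{cubes}(ii), with paths of length $O(|v|N)$, gives for fixed small $v$
\begin{equation}\label{in3}
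\limsup_{N\to\infty}\iint\E|m_N(u+v)-m_N(u)|^2\le C|v|^2 .
\end{equation}
The rest of this section uses only \eqref{in1}--\eqref{in3} and the bulk dynamics.

Let $G=G_N(t,u)$ be uniformly bounded and supported in a fixed compact set. Let $\Phi=\Phi_N(t,\eta)$ be uniformly bounded and depend only on the spins in that set. We assume that $\Phi$ changes by $O(N^{-2})$ under the exchange across any bond. Define
\[
F_N(f)=N^2\int\E[\Phi\Psi_f]\,dt .
\]

\begin{lem}\label{static}
For $f\in\cg$, the sequence $F_N(f)$ is bounded. If $G$ is uniformly Lipschitz in $u$, then, with $C$ independent of $f$,
\[
\limsup_{N\to\infty}\Big|F_N(f)-\tfrac12\partial_\rho^2\nu_\rho(f)\big|_{\rho=1/2}\iint G\,\E[\Phi m_N^2]\Big|\le C\tn f\tn .
\]
\end{lem}

\begin{proof}
By linearity we may assume that $\Phi\ge1$, that $G\ge0$, and that $G\ge1$ on a fixed ball. Let $\tilde\mu$ be the probability proportional to
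\[
\int dt\sum_xG(t,x/N)\,\tau_x(\Phi\mu_t),
\]
restricted to a small macroscopic cube around the origin. By (H2) and \eqref{in1}, $h(\tilde\mu)\le CN^{-2}$ for every bond, and $\|\s_{B_K^j}\|_3\le C/N$. Lemma \ref{multi}, with $\beta=0$ and $\ve_k\le C_nkN^{-2}$, gives
\begin{equation}\label{kK}
N^2|\tilde\mu(\Pi_k-\Pi_K)|\le C_n(k^{-1/2}+K/N).
\end{equation}
For $n\ge3$ we have $N^2\tilde\mu(\Pi_K)\to0$. For $n=2$, Lemma \ref{cubes}(ii) gives $N^2\tilde\mu(\Pi_K-\s_{B_K}^2)\to0$. By (H3), two fixed monomials of the same degree have expectations which differ by $O(N^{-2})$. Taking $k=1$ proves the boundedness.

Pass to a subsequence along which $F_N\to F$ on $\cg$ and $\iint G\,\E[\Phi m_N^2]\to q$. Applying the boundedness to the discrete derivatives of $G$ shows that $F$ is translation invariant. Thus the part of degree one of $f$ contributes $\sum_j\sum_xx_j\hat f(\{x\})F(\s_{e_j}-\s_0)$, which is $O(\tn f\tn)$.

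By \eqref{in2}, $\tilde\mu$ converges locally to $\nu$. Hence (H3) gives $|F(g(\eta^{0,e_i})-g)|\le C\|g\|_{L^2(\nu)}$ for all local $g$. Writing $F(A)=F(\prod_{x\in A}\s_x)$, we obtain $\ce(F)\le C$ by duality.

Fix $n\ge2$ and view $F(\{0,z_1,\dots,z_{n-1}\})$ as a function on $\Z^{d(n-1)}$. Where some of the $n$ points coincide, use the value at a nearest point where they do not. Neighboring points then give sets joined by a bounded number of exchanges, and each exchange is used a bounded number of times. This function therefore has finite Dirichlet energy. Since $d(n-1)\ge3$, the discrete Sobolev inequality shows that it differs from a constant $c_n$ by a function vanishing at infinity. In particular $c_n=\lim_kF(\Pi_k)$. By \eqref{kK}, $c_2=4q$ and $c_n=0$ for $n\ge3$.

For $\alpha>0$ consider $\operatorname{sign}(F-c_{|A|})\,(|F-c_{|A|}|-\alpha)_+$, restricted to sets of size at most the degree of $f$. It vanishes outside finitely many translation classes, and its energy is at most $\ce(F)$. Letting $\alpha\to0$ gives
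\[
\Big|\sum_{|A|\ge2}\hat f(A)\big(F(A)-c_{|A|}\big)\Big|\le C\tn f\tn .
\]
Finally, $4\sum_{|A|=2}\hat f(A)=\frac12\partial_\rho^2\nu_\rho(f)|_{\rho=1/2}$.
\end{proof}

Let $\omega$ be a probability density which is the fourth power of a smooth nonnegative function supported in the unit ball. Then $|\nabla\omega|\le C\omega^{3/4}$. Put $\omega_\epsilon=\epsilon^{-d}\omega(\cdot/\epsilon)$ and $m_N^\epsilon=\omega_\epsilon*m_N$. For fixed $u$,
\[
m_N^\epsilon(u)=N^{1-d}\sum_x\omega^N(x/N)(\eta_x-\tfrac12),
\]
where $\omega^N\to\omega_\epsilon(u-\cdot)$ with all derivatives. So $m_N^\epsilon(u)$ has jumps $O(N^{-d})$ and, with $\partial_i^N$ the discrete derivative,
\begin{equation}\label{Lm}
N^2\cl_Nm_N^\epsilon(u)=N^{2-d}\sum_{x,i}\partial_i^N\omega^N(x/N)\big(W_{x,i}-\tfrac14\delta_i\big).
\end{equation}

\begin{prop}\label{replace}
Let $G_N$ be smooth, uniformly in $N$. Let $\Phi$ be a function of $t$ and $m_N^\epsilon(u)$, for fixed $u$ and $\epsilon$, which is bounded together with its first two derivatives. Then
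\[
F_N\big(W_{0,i}-\tfrac14\delta_i\big)=-\iint\E\Big[\Phi\Big(\delta_iG\,m_N^2-\sum_jD_{ij}\,\partial_jG\,m_N\Big)\Big]+o(1).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{static} to the function in \eqref{FD}, whose mean under $\nu_\rho$ is $-\delta_i(\rho-1/2)^2$. Summation by parts and \eqref{in2} give
\[
F_N(\eta_{e_j}-\eta_0)=-\iint\partial_jG\,\E[\Phi m_N]+o(1).
\]
It remains to prove that $F_N(\cl_0g)\to0$ for $g\in\cg$.

For $f\in\cg$, the truncation of $N\Psi_f$ to $[-1,1]$ is an admissible weight in Lemma \ref{static}, because $N^{1-d}\le N^{-2}$. Hence $\int\E\min(N\Psi_f^2,|\Psi_f|)\,dt\le CN^{-2}$. On the event $\{|\Psi_f|>1/N\}$ we combine this with \eqref{in2} by the Schwarz inequality. We obtain
\begin{equation}\label{small}
\int\E\Psi_f^2\,dt\le CN^{-5/2}.
\end{equation}

Now apply Dynkin's formula to $\Phi\Psi_g$. The terms without $\cl_N$ vanish by \eqref{in2}. The term containing the products of the jumps of $\Phi$ and $\Psi_g$ is $O(N^{2-d})$. Thus
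\[
F_N(\cl_0g)=-N^2\int\E[\Psi_g\,\cl_N\Phi]\,dt+o(1).
\]
By \eqref{Lm} and Taylor's formula, $|\cl_N\Phi|\le C\sum_i|\Psi^{(i)}|+CN^{-d}$. Each $\Psi^{(i)}$ is of the form $\Psi_f$ with $f=W_{0,i}-\delta_i/4\in\cg$. We conclude by \eqref{small}.
\end{proof}

By \eqref{in1}, along a subsequence the measures $dt\,du\,\mu_t(m_N(u)\in d\xi)$ converge to a Young measure. We write $\ym{f(\xi)}$ for its averages, which are functions of $(t,u)$. The convergence holds for continuous $f$ of at most quadratic growth, and $\ym{|\xi|^3}$ is locally integrable. Stochastic order between processes passes to their Young measures.

\begin{prop}\label{kruzhkov}
Suppose that for some $L$ all the $\mu_t$ dominate $\nu_{1/2-L/N}$, or that they are all dominated by $\nu_{1/2+L/N}$. Let $v$ be a smooth supersolution of the equation in \eqref{burgers} on a relatively open subset of $\mathcal Q$. On that set, in the sense of distributions,
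\[
\partial_t\ym{(\xi-v)_+}\le\delta\cdot\nabla\ym{(\xi-v)_+(\xi+v)}+\sum_{i,j}D_{ij}\partial_i\partial_j\ym{(\xi-v)_+}.
\]
In the product case this holds up to $t=0$, with initial value $(m_0-v(0,\cdot))_+$.
\end{prop}

\begin{proof}
Let $\Theta$ be a smooth convex function equal to $z_+$ outside a neighborhood of $0$, and let $\varphi\ge0$ be a test function. Put
\[
z=m_N^\epsilon-v,\qquad V=\omega_\epsilon*m_N^2-(m_N^\epsilon)^2 .
\]
For each $u$, apply Dynkin's formula to $\varphi\,\Theta(z)$. The second order term is $O(N^{2-d})$. Use \eqref{Lm} and Proposition \ref{replace} with $\Phi=\Theta'(z)$, and then integrate in $u$; the errors are uniformly bounded by Lemma \ref{static}. Since $v$ is a supersolution, we obtain, after testing against $\varphi$ and up to $o(1)$,
\begin{equation}\label{pre}
\partial_t\E\Theta(z)\le\E\,\Theta'(z)\Big[\delta\cdot\nabla(z^2+2vz)+\sum_{i,j}D_{ij}\partial_i\partial_jz+\delta\cdot\nabla V\Big].
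\end{equation}

The last term is a commutator of the kind estimated in \cite{CET}. Take norms with respect to $dt\,du\,d\mu_t$ and let $N\to\infty$. By \eqref{in3} and \eqref{in1}, $\|V\|_1\le C\epsilon^2$ and $\|V\|_{3/2}\le C$. Hence $\|V\|_{12/11}\le C\epsilon^{3/2}$.

By the domination hypothesis and Hoeffding's inequality, $m_N$ is uniformly bounded on one side, outside an event of probability smaller than any power of $1/N$. Where $\Theta''(z)\ne0$, the value $m_N^\epsilon$ is bounded, and hence so is $\omega_\epsilon*|m_N|$. At such points H\"older's inequality gives
\[
|\nabla m_N^\epsilon(u)|\le C\epsilon^{-1}\Big(\Av_{|u'-u|\le\epsilon}|m_N(u')|\Big)^{1/4},
\]
and the last factor is bounded in $L^{12}$. After an integration by parts, the commutator is therefore $O(\epsilon^{1/2})$.

The second order term in \eqref{pre} is at most $\sum D_{ij}\partial_i\partial_j\E\Theta(z)$, by convexity. The first term is the expectation of
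\[
\delta\cdot\nabla\Big(\int_0^z2y\Theta'(y)\,dy+2v\Theta(z)\Big)+2\,\delta\cdot\nabla v\,\big(z\Theta'(z)-\Theta(z)\big).
\]
Let $N\to\infty$, then $\epsilon\to0$, using \eqref{in3}. Finally let $\Theta\to z_+$, so that $z\Theta'-\Theta\to0$ uniformly.
\end{proof}

\section{Proofs of the theorems}

We begin with the equation. For $u_1>\alpha$ and $t>t_0$, consider
\begin{equation}\label{barrier}
(M+1)+\frac\kappa{u_1-\alpha}+\frac{2-u_1}{2\delta_1(t-t_0)} .
\end{equation}
Each of the three terms is a nonnegative solution which is nonincreasing in $u_1$. Every partial sum is therefore a supersolution. The comparison principle and the symmetry give, for $L\ge M$,
\begin{equation}\label{pde1}
-\frac C{1-u_1}\le m^L,\ \bar m^L\le\frac C{1+u_1}.
\end{equation}
If the left face is infinite, we also have, for $u_1\le0$,
\begin{equation}\label{pde2}
m^L(t,u),\ \bar m^L(u)\ge\frac\kappa{2y}-\frac A{t\wedge1},\qquad y=1+u_1+\frac\kappa{2L},
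\end{equation}
with $A$ a large constant. By a time shift it is enough to consider $t\le1$. The right side $v$ lies below the solution on the parabolic boundary, and
\[
\partial_tv=A/t^2,\qquad\delta_1\partial_1v^2+D_{11}\partial_1^2v\ge D_{11}A/(ty^2).
\]
Where $v\ge-C$ we have $y\le\kappa t/A$, so $v$ is a subsolution there. In view of \eqref{pde1}, this proves \eqref{pde2}.

By the Schauder estimates \cite{LSU}, $m^L$ and $\bar m^L$ converge along a subsequence to solutions $m$ and $\bar m$. They are smooth up to the finite faces for $t>0$, with bounds uniform in $t\ge1$. Away from $\Gamma$, $m$ is smooth up to $t=0$. By \eqref{pde2} they blow up on the infinite faces. Lemma \ref{identify} below holds for any such subsequential limits, and so shows that they are unique.

We turn to the Young measures. Extend $b$ from a finite face as a function independent of $u_1$, and let $\varrho(u)$ be the distance to that face. Decompose $\s_{B_K}$ into martingale differences and conditional means. By \eqref{hardy}, $\|m_N(u)-b(u)\|_2\le CN\Av_{x\in B_K}q_x+o(1)$. The second inequality in \eqref{hardy} and Proposition \ref{dirichlet} now give
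\begin{equation}\label{trace}
\int_t^{t+1}\!\!\int_{\{\varrho<1\}}\frac{\ym{(\xi-b)^2}}{\varrho^2}\le C_{t_0},\qquad t\ge t_0>0 .
\end{equation}

Given a supersolution $v$, let $w(t,u_1)$ and $j(t,u_1)$ be the averages of $\ym{(\xi-v)_+}$ and $\ym{(\xi-v)_+(\xi+v)}$ over the transverse variables. Proposition \ref{kruzhkov} becomes
\begin{equation}\label{wj}
\partial_tw\le\delta_1\partial_1j+D_{11}\partial_1^2w .
\end{equation}

\begin{lem}\label{bounded}
For almost every $(t,u)$, the Young measure is supported on
\[
-\frac C{1-u_1}-\frac Ct\le\xi\le\frac C{1+u_1}+\frac Ct .
\]
In the product case the terms $C/t$ can be omitted.
\end{lem}

\begin{proof}
By the comparisons in the proof of Proposition \ref{moments}, it suffices to prove the upper bound for the top process. Let $v$ be \eqref{barrier}, with $\alpha>-1$ and $t_0>0$. Test \eqref{wj} with a function equal to $1$ except for cutoffs of width $\epsilon$ at $u_1=\alpha$ and at $u_1=1$.

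In the first strip $v\ge c/\epsilon$. There $\epsilon^{-2}w+\epsilon^{-1}|j|$ is bounded by a multiple of the transverse average of $\ym{|\xi|^3}$, whose integral over the strip tends to $0$. In the second strip $v\ge b+1$. There $w+|j|$ is bounded by a multiple of the transverse average of $\ym{(\xi-b)^2}$, and the error tends to $0$ by \eqref{trace}.

Thus $\int_\alpha^1w\,du_1$ is nonincreasing in time. It is also at most $C(t-t_0)\int_{\{u_1>\alpha\}}\ym{\xi^2}\,du$, and the last integral is locally integrable in time. Hence $w=0$. Let $\alpha\to-1$ and $t_0\to0$.
\end{proof}

\begin{lem}\label{identify}
For any sequence of initial laws and almost every $t\ge1$,
\[
\int_\La(1-u_1^2)\ym{|\xi-\bar m|}\,du\le Ce^{-ct}.
\]
In the product case the Young measure is the Dirac mass at $m(t,u)$.
\end{lem}

\begin{proof}
By symmetry we need only bound $(\xi-\bar m)_+$ and $(\xi-m)_+$, so we may pass to a larger process. For the first assertion, start from the full configuration. In both cases, if the right face is infinite, replace its density by $1/2-L/N$ with $L\ge M$. Proposition \ref{kruzhkov} applies to the new process. It lies between the same bottom and top processes, so Lemma \ref{bounded} holds uniformly in $L$.

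We choose $v$ as follows, with $\bar m^L,\bar m$ in place of $m^L,m$ for the first assertion.
\begin{itemize}
\item If the left face is finite, $v=m^L$.
\item If the left face is infinite, $v(t,u)=m(t,u-\alpha e_1)$ for $u_1>-1+\alpha$, with $\alpha>0$ small. By \eqref{pde2} and Lemma \ref{bounded}, $w$ and $j$ vanish near $u_1=-1+\alpha$, locally uniformly in $t>0$. We extend them by zero. If the right face was infinite, we take $L\ge C/\alpha$, so that $v\ge-L$ on it.
\end{itemize}

On $\{\xi>v\}$ we have $2v\le\xi+v\le2\xi$. Hence $j\ge-Cw$ for $u_1\le0$, and $j\le Cw$ for $u_1\ge0$. This holds for $t\ge1$, and for all $t>0$ in the product case, with $C$ independent of $L$ and $\alpha$. Let $\psi(u_1)=\cosh p-\cosh(pu_1)$, which is comparable to $1-u_1^2$. For $p$ large,
\[
-\delta_1j\psi'+D_{11}w\psi''\le-c\,\psi w .
\]

Test \eqref{wj} with $\psi$, cut off at distance $\epsilon$ from the finite faces of the new process. The error is at most the integral of $C(|j|+w/\epsilon)$ over the strips. Letting $\epsilon\to0$ and using \eqref{trace}, we get
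\begin{equation}\label{contraction}
\frac d{dt}\int\psi w\le-c\int\psi w+C\int_{\text{finite faces}}(b-v)_+ ,
\end{equation}
where $b$ is the datum of the new process. The last term vanishes unless the left face is infinite and the original right face is finite. In that case it is bounded and tends to $0$ with $\alpha$, for each $t>0$.

By \eqref{pde1} and Lemma \ref{bounded}, $\psi w\le C$ at the times considered. Integrating \eqref{contraction} from $t=1$, and letting $L\to\infty$ and $\alpha\to0$, proves the first assertion.

In the product case, the same bound and the initial condition in Proposition \ref{kruzhkov} show that the essential upper limit of $\int\psi w$ as $t\downarrow0$ is at most $C\int(m_0-v(0,\cdot))_+$. This is $0$ or $O(\alpha)$. Integrating \eqref{contraction} from $0$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix a small $\theta'\le\theta/16$, and let $\ell\in[\theta'N,2\theta'N)$ be a power of two. Then $N^2s_\theta(\mu_t|\gamma)\le CNH_\ell(t)$. Proposition \ref{dirichlet} and H\"older's inequality give, for $0\le t-t'\le1$,
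\begin{equation}\label{modulus}
NH_\ell(t)\le NH_\ell(t')+C_\gamma\big((t-t')^{1/4}+N^{-1/10}\big).
\end{equation}
Here $t'\ge1$, or $t'\ge0$ in the product case.

We average \eqref{modulus} over $t'$ and bound $H_\ell(t')$ by \eqref{HD}, with $k$ of order $\epsilon N$. The first two terms of \eqref{HD} contribute $O(\epsilon)$. The cube $B_k(x)$ is a union of cubes of side $K$. So, up to $O(\epsilon^2)$, the third term contributes at most a multiple of $\iint\E(m_N-\gamma)^2$ over a region away from $\Gamma$. Let $N\to\infty$ and then $\epsilon\to0$. For $t_N\to t>0$ and small $\alpha>0$ we obtain, along a subsequence defining a Young measure,
\begin{equation}\label{final}
\limsup_NN^2s_\theta(\mu_{t_N}|\gamma)\le\frac C\alpha\int_{t-\alpha}^t\int_{\La^{\theta'}}\ym{(\xi-\gamma)^2}+C_\gamma\alpha^{1/4}.
\end{equation}

For (ii), the Markov property allows us to take $t_N=T$. Choose $\gamma=\bar m$ on $\La^{\theta'}$. Within distance $\epsilon$ of the finite faces use \eqref{trace}, and elsewhere use Lemmas \ref{bounded} and \ref{identify}. This gives
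\[
\int_{T-1}^T\int_{\La^{\theta'}}\ym{(\xi-\bar m)^2}\le C\epsilon^2+C\epsilon^{-2}e^{-cT}.
\]
Optimizing $\epsilon$ and $\alpha$ proves (ii).

For (i), it suffices to consider sequences $t_N\to t\in[0,\infty]$. We may change the reference profile by means of the entropy inequality, which gives
\[
N^2s_\theta(\mu|f)\le2N^2s_\theta(\mu|\gamma)+CN^{-d}\sum_{x/N\in\La^\theta}(f-\gamma)^2(x/N).
\]
If $0<t<\infty$, take $\gamma=m(t,\cdot)$ on $\La^{\theta'}$ in \eqref{final}, use Lemma \ref{identify}, and let $\alpha\to0$. If $t=0$, use \eqref{modulus} with $t'=0$, and then let $\gamma\to m_0$ in $L^2$. If $t=\infty$, use (ii) together with the convergence $m(t,\cdot)\to\bar m$. The latter is uniform on $\La^\theta$, by the two assertions of Lemma \ref{identify} and equicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Take $\mu_0=\mu^{\rm st}$ in Theorem \ref{th1}(ii) and let $T\to\infty$. In the same way, Lemma \ref{identify} shows that the Young measure is the Dirac mass at $\bar m$. The formula for the current is then Proposition \ref{replace} with $\Phi=1$.
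\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We have $\bar m^L=-\kappa p\tan(pu_1)$, where $\kappa p\tan p=L$, and $p\to\pi/2$ as $L\to\infty$. Moreover $\delta_1\bar m^2+D_{11}\partial_1\bar m=-\delta_1\pi^2\kappa^2/4$. With Theorem \ref{th2}, this proves the first two formulas.

Now let the densities be constant. Write $1/2+f_N(r)$ for the stationary density at distance $r$ from the left face. By (H3), translation invariance and Proposition \ref{dirichlet},
\begin{equation}\label{equi}
|f_N(r')-f_N(r)|\le C(r'-r)^{1/2}r^{-3/2},\qquad\ell_0\le r\le r'\le3N/2 .
\end{equation}
Hence the convergence of $Nf_N$ to $\bar m$ is locally uniform. By symmetry, it remains to show that $\ell f_N(\ell)\to\kappa$ whenever $\ell\to\infty$ and $\ell/N\to0$.

Put the origin on the left face, and rescale space by $\ell$ and time by $\ell^2$. By stationarity and transverse translation invariance, Propositions \ref{moments} and \ref{dirichlet} give \eqref{in1}--\eqref{in3} with $\ell$ in place of $N$, on compact subsets of the half space $\{u_1>0\}$. Section 5 therefore applies at this scale. The Young measure depends only on $u=u_1$, and the average of $\ym{|\xi|^3}$ over $[u,2u]$ is $O(u^{-3})$. By \eqref{equi}, $\ell f_N(\lfloor\ell u\rfloor)\to f(u)=\ym\xi$ locally uniformly along the subsequence. Since $\ell^2(J_N-\delta_1/4)\to0$, Proposition \ref{replace} gives
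\begin{equation}\label{ode}
\kappa f'=-\ym{\xi^2}\le-f^2 .
\end{equation}
If $f(1)>0$, then $(1/f)'\ge1/\kappa$ on $(0,1]$. In any case $f(1)\le\kappa$.

For the lower bound, decrease the left density to $1/2+L/\ell$. This face is still infinite, so all of the above remains valid. Now $\mu^{\rm st}$ is dominated by $\nu_{1/2+L/\ell}$. Let $v(u)=\kappa/(u+\kappa/L)$. We claim that $0\le\xi\le v$ and that $f(0+)=L$.

By \eqref{wj}, $\delta_1j+D_{11}w'$ is nondecreasing. As $j$ is integrable at infinity and $w$ is bounded, this function is nonpositive. Since $j\ge0$, $w$ is nonincreasing. But $w\le L-v$, which tends to $0$ at $u=0$. Hence $\xi\le v$.

Next, $\mu^{\rm st}$ dominates the stationary measure with left density $1/2$, which is also dominated by $\nu$. By \eqref{hardy} and Proposition \ref{dirichlet}, that measure has mean density $1/2+O(1/N)$ in the left half. Its field at scale $\ell$ thus tends to $0$ in $L^1$. Hence $\xi\ge0$.

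Finally, apply Lemma \ref{balance} to slabs which contain the left face and are cut near the right one. By \eqref{face} and $J_N-\delta_1/4=O(N^{-2})$, the left face contributes $O(\ell^{-3})$. Let $X(k)$ be the Dirichlet form with the last $k$ layers removed. Lemma \ref{flux} and Proposition \ref{moments} give $X(8k)\le CR_k(X(k))$ for $\ell_0\le k\le\ell$. As in \eqref{recursion}, $X(\ell)\le C\ell^{-3}$. The first inequality in \eqref{hardy} and the Schwarz inequality then give $|f(u)-L|\le C\sqrt u$. This completes the proof of the claim.

By \eqref{ode}, $\kappa f'\ge-v^2=\kappa v'$. Since $f(0+)=v(0)$, we get $f(1)\ge v(1)$. We conclude by letting $L\to\infty$.
\end{proof}

\section{Comments}

\noindent 1) The range of densities.

\noindent For constant densities independent of $N$, our assumptions cover exactly the closed maximal current phase $\rho_-\ge1/2\ge\rho_+$. Elsewhere in the phase diagram \cite{Ba} the bulk is not close to density $1/2$, so the expansion considered here does not apply. The finite faces describe the windows of width $1/N$ around the edges of the phase.

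\medskip
\noindent 2) Initial states and domains.

\noindent For a general initial law we prove the bounds of Lemma \ref{bounded} and the relaxation to $\bar m$. We do not identify the profile at finite times in that case. We have also used the flatness of the faces, and we do not treat the convex domains mentioned in \cite{BEMM}.

\medskip
\noindent 3) The dimension.

\noindent The condition $d\ge3$ is needed for \eqref{FD} and for the convergence of $\sum_kk^{1-d/2}$. In $d=2$ the process is superdiffusive (see \cite{Mo}), and the predicted boundary layer is $r^{-1}(\log r)^{2/3}$ \cite{JO}. Our argument does not reach that case.

\end{document}
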